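\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{bthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{notation}[lemma]{Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\I}{\mathcal J}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Id}{Id}

\title{On Ulrich twisted conormal bundles and a trace identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\it Mathematics Subject Classification}: Primary 14F06. Secondary 14J60.}

\begin{document}

\begin{abstract}
Antonelli, Casnati, Lopez and Raychaudhury proved that, in characteristic zero, a smooth nondegenerate variety with an Ulrich twist of its conormal bundle is a curve. We give a short proof. Taking traces in Euler's formula yields a linear relation on the Hilbert polynomial. On a surface this relation determines the discriminant of the conormal bundle, which turns out to be negative unless the surface is a plane.
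\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be an algebraically closed field of characteristic zero and let $X \subsetneq \PP^r$ be a smooth variety over $F$, of dimension $n \ge 1$. A vector bundle $\E$ on $X$ is \emph{Ulrich} when the $n$ twists $\E(-1),\dots,\E(-n)$ have no cohomology; see \cite{es, b} for background. It is rare for a bundle naturally attached to $X$ to have an Ulrich twist. Results of this kind for normal and tangent bundles can be found in \cite{l, bmpt, lr, c}, and for exterior powers of the tangent bundle in \cite{tw}.

The conormal bundle was studied by Antonelli, Casnati, Lopez and Raychaudhury. The aim of this note is to give a simpler proof of their main result \cite[Thm.~1]{aclr}. Our argument makes no use of nondegeneracy, so we include in the statement the degenerate case, which is treated separately in \cite[Lemma 5.2]{aclr}.

\begin{bthm}
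\label{main}
Let $X \subsetneq \PP^r$ be a smooth variety of dimension $n \ge 2$ and let $k \in \Z$. Then $N_X^*(k)$ is Ulrich if and only if $X$ is a linear space and $k=1$.

In particular, a smooth nondegenerate variety with an Ulrich twisted conormal bundle is a curve.
\end{bthm}

Curves do occur, and we refer to \cite[Thms.~2 and 3]{aclr} for a bound on their degree and for examples. Those results are neither used nor reproved here.

The proof in \cite{aclr}, the only earlier one we know of, plays two estimates for $\deg X$ against each other. It shows that $X$ lies on no hypersurface of degree less than $k$, that the top cohomology of suitable twists of $\OO_X$ vanishes, that $k \ge 3$, and, following Ein \cite{e}, that $X$ is projectively normal. A lower bound for the degree then comes from the curve section. An upper bound comes from the surface section, by eliminating Chern numbers between Riemann--Roch and Bogomolov's inequality.

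Our strategy is the following. We keep from \cite{aclr} the reduction to a surface and the use of Riemann--Roch and Bogomolov's inequality. The four intermediate statements and the two degree bounds are all replaced by one identity (Lemma \ref{trace}): if $N_X^*(m)$ and $N_X^*(m-1)$ have no cohomology, then
$$m\,\chi(\OO_X(m))=(m+r)\,\chi(\OO_X(m-1)).$$
It follows from Euler's formula and the rule $\tr(uv)=\tr(vu)$. Because it is an equality, there is nothing left to estimate. For a surface $S \subset \PP^{c+2}$ of degree $d$ with $N_S^*(k)$ Ulrich, a few lines of computation (Lemma \ref{disc}) give the discriminant
$$\Delta(N_S^*)=\binom{c+1}{2}(1-a^2)\,d,$$
where $ad$ is the slope of $N_S$. Since $a>1$ unless $S$ is a plane, the theorem follows.

Three of the devices used below are borrowed. The trace argument is modelled on the classical proof that the Weyl algebra has no nonzero finite-dimensional module in characteristic zero. The fact that partial derivatives send the square of an ideal into the ideal is used, for global sections, in \cite[Lemma 3.1]{aclr}. Finally, we organize Riemann--Roch around $K_S^2-8\chi(\OO_S)$ and a class orthogonal to the hyperplane class, as Anghel does in \cite[Prop.~2.1]{a} when extending an observation of Beauville.

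\section{Notation}

The ground field $F$ is algebraically closed of characteristic zero. Varieties are integral, projective and of positive dimension. A sheaf is \emph{acyclic} if all its cohomology groups, including $H^0$, vanish.

\begin{notation}
For a smooth variety $X \subsetneq \PP^r$ of dimension $n$:
\begin{itemize}
\item $H$ is the hyperplane class, $d=H^n$ and $c=r-n \ge 1$.
\item $\I$ is the ideal sheaf of $X$ and $N_X^*=\I/\I^2$ is the conormal bundle.
\item $P \in \Q[t]$ is the Hilbert polynomial, so that $P(l)=\chi(\OO_X(l))$ for all $l \in \Z$.
\item $g \ge 0$ is the genus of a smooth curve section of $X$.
\end{itemize}
On a surface we identify zero-cycles with their degrees. The slope of a nonzero torsion-free sheaf $\G$ and the discriminant of a vector bundle $\E$ are
$$\mu(\G)=\frac{c_1(\G)H}{\rk \G}, \qquad \Delta(\E)=c_1(\E)^2-2\rk(\E)\ch_2(\E).$$
\end{notation}

The Euler sequence and the conormal sequence give
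\begin{equation}
\label{chern}
\ch(N_X^*)=(r+1)e^{-H}-1-\ch(\Omega^1_X).
\end{equation}

\section{A trace identity for projective varieties}

The following lemma is the new ingredient.

\begin{lemma}
\label{trace}
Let $X \subsetneq \PP^r$ be a smooth variety and let $m \in \Z$. If $N_X^*(m)$ and $N_X^*(m-1)$ are acyclic, then
$$mP(m)=(m+r)P(m-1).$$
\end{lemma}

\begin{proof}
Let $X' \subset \PP^r$ be the subscheme defined by $\I^2$. The restriction $\rho:\OO_{X'}(l) \to \OO_X(l)$ is surjective with kernel $N_X^*(l)$. Hence it induces isomorphisms in cohomology for $l=m$ and $l=m-1$.

Let $x_0,\dots,x_r$ be homogeneous coordinates. Local sections of $\OO_{\PP^r}(m)$ are homogeneous rational functions of degree $m$, so $\partial/\partial x_j$ is an $F$-linear map of sheaves $\OO_{\PP^r}(m) \to \OO_{\PP^r}(m-1)$. By the Leibniz rule it sends $\I^2(m)$ into $\I(m-1)$. It therefore induces an $F$-linear map of sheaves
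$$\partial_j:\OO_{X'}(m) \to \OO_X(m-1),$$
and hence $F$-linear maps in cohomology. Euler's formula gives
\begin{equation}
\label{euler}
\sum_{j=0}^r x_j \circ \partial_j=m\rho \ \text{ on } \OO_{X'}(m), \qquad
\sum_{j=0}^r \partial_j \circ x_j=(m+r)\rho \ \text{ on } \OO_{X'}(m-1).
\end{equation}

Fix $i \ge 0$ and set $A=H^i(\OO_X(m-1))$ and $B=H^i(\OO_X(m))$. Let $u_j:A \to B$ be multiplication by $x_j$ and let $v_j=\partial_j \circ \rho^{-1}:B \to A$. As $\rho$ commutes with multiplication by $x_j$, \eqref{euler} becomes
$$\sum_{j=0}^r u_jv_j=m\Id_B, \qquad \sum_{j=0}^r v_ju_j=(m+r)\Id_A.$$
The two sums have the same trace. Since $F$ has characteristic zero, this is an equality of integers
$$m\,h^i(\OO_X(m))=(m+r)\,h^i(\OO_X(m-1)).$$
Now take the alternating sum over $i$.
\end{proof}

\section{Standard facts on Ulrich bundles}

Besides Riemann--Roch and Noether's formula, we use Bogomolov's inequality \cite[Thm.~3.4.1]{hl}: \emph{on a smooth projective surface in characteristic zero, a vector bundle $\E$ that is slope semistable with respect to an ample divisor satisfies $\Delta(\E) \ge 0$.}

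About Ulrich bundles we need only two known properties (see \cite{b} and \cite[Thm.~2.9]{ch}), whose proofs we recall.

\begin{lemma}
\label{ulrich}
Let $\E$ be an Ulrich bundle on a smooth variety $X \subset \PP^r$ of dimension $n \ge 2$.
\begin{itemize}
\item[(i)] The restriction of $\E$ to a smooth hyperplane section $Y$ is Ulrich.
\item[(ii)] If $n=2$, then $\E$ is slope semistable with respect to $H$, and hence so are its twists.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), use the sequences $0 \to \E(-p-1) \to \E(-p) \to \E_{|Y}(-p) \to 0$ with $1 \le p \le n-1$.

For (ii), let $\G \subset \E$ be a nonzero saturated subsheaf. On a general $C \in |H|$ it restricts to a subbundle of $\E_{|C}$. By (i), $\E_{|C}(-1)$ is acyclic, so $H^0(\G_{|C}(-1))=0$ and $\chi(\G_{|C}(-1)) \le 0=\chi(\E_{|C}(-1))$. Riemann--Roch on $C$ gives $\mu(\G) \le d+g-1=\mu(\E)$.
\end{proof}

\section{The conormal bundle of a surface}

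In this section $S \subset \PP^r$ is a smooth surface of codimension $c=r-2 \ge 1$, with canonical class $K$. Write
$$K=\kappa H+D \quad \text{with } \kappa \in \Q \text{ and } DH=0,$$
and define $a \in \Q$ by
\begin{equation}
\label{defa}
ca=\kappa+c+3.
\end{equation}
By \eqref{chern} we have $c_1(N_S^*)=-K-(c+3)H=-caH-D$. Hence there is a unique $\gamma \in \Q$ such that
\begin{equation}
\label{defgamma}
\ch(N_S^*)=e^{-aH}(c-D+\gamma).
\end{equation}
We first write the usual formulas for a surface in these terms.

\begin{lemma}
\label{formulas}
With the notation above:
\begin{itemize}
\item[(i)] $P(t)=\frac d2\,t(t-\kappa)+\chi(\OO_S)$, and $\chi(N_S^*(l))=cP(l-a)+\gamma+\frac12D^2$ for all $l \in \Z$.
\item[(ii)] $ca^2d+2\gamma=(c+3)d-3\bigl(K^2-8\chi(\OO_S)\bigr)$.
\item[(iii)] $\Delta(N_S^*)=D^2-2c\gamma$.
\item[(iv)] $c(a-1)d=2(g+d-1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is Riemann--Roch, applied to $e^{tH}$ and to $e^{(l-a)H}(c-D+\gamma)$ with $\td(S)=1-\frac12K+\chi(\OO_S)$; here one uses $DH=0$ and $DK=D^2$.

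By \eqref{defgamma} we have $2\ch_2(N_S^*)=ca^2d+2\gamma$. By Noether's formula, $2\ch_2(\Omega^1_S)=K^2-2c_2(S)=3(K^2-8\chi(\OO_S))$. So (ii) is twice the degree two part of \eqref{chern}, and (iii) follows from $c_1(N_S^*)^2=c^2a^2d+D^2$.

Finally $c(a-1)d=(\kappa+3)d=(K+H)H+2d$, and adjunction gives (iv).
\end{proof}

Now we impose the Ulrich condition.

\begin{lemma}
\label{disc}
If $N_S^*(k)$ is Ulrich, then $2(k-1)=r(a-1)$ and
$$\Delta(N_S^*)=\binom{c+1}{2}(1-a^2)\,d.$$
\end{lemma}

\begin{proof}
Set $m=k-1$, so that $N_S^*(m)$ and $N_S^*(m-1)$ are acyclic. The quadratic polynomial $\chi(N_S^*(l))$ has leading coefficient $\frac{cd}{2}$ and vanishes at $m$ and $m-1$, so it equals $\frac{cd}{2}(l-m)(l-m+1)$. By Lemma \ref{formulas}(i),
\begin{equation}
\label{hilb}
P(t)=\frac d2(t+a-m)(t+a-m+1)-\varepsilon, \qquad \text{where } c\varepsilon=\gamma+\tfrac12D^2.
\end{equation}
Comparing the coefficients of $t$ in the two expressions for $P$, we get
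\begin{equation}
\label{kappa}
\kappa=2(m-a)-1.
\end{equation}
In view of \eqref{defa}, this says that $2m=r(a-1)$, which is the first assertion. Now Lemma \ref{trace} and \eqref{hilb} give
$$0=mP(m)-(m+r)P(m-1)=\frac{da}{2}\bigl[m(a+1)-(m+r)(a-1)\bigr]+r\varepsilon.$$
The bracket equals $2m-r(a-1)=0$. Hence $\varepsilon=0$, that is,
\begin{equation}
\label{gamma}
2\gamma=-D^2.
\end{equation}
Setting $t=0$ in \eqref{hilb} and using \eqref{kappa}, we find $8\chi(\OO_S)=(\kappa^2-1)d$. As $K^2=\kappa^2d+D^2$, it follows that
\begin{equation}
\label{sign}
K^2-8\chi(\OO_S)=D^2+d.
\end{equation}
By \eqref{gamma} and \eqref{sign}, Lemma \ref{formulas}(ii) reads $ca^2d-D^2=cd-3D^2$, so $D^2=\frac c2(1-a^2)d$. On the other hand, Lemma \ref{formulas}(iii) and \eqref{gamma} give $\Delta(N_S^*)=(c+1)D^2$. This proves the second assertion.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
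If $X$ is a linear space, then $N_X^*(1) \cong \OO_{\PP^n}^{\oplus c}$, which is Ulrich.

Conversely, suppose that $N_X^*(k)$ is Ulrich. By Bertini's theorem, a general hyperplane section $Y \subset \PP^{r-1}$ of $X$ is a smooth variety of the same degree and codimension, and $(N_X^*)_{|Y} \cong N^*_{Y/\PP^{r-1}}$ by transversality. Applying Lemma \ref{ulrich}(i) $n-2$ times, we obtain a smooth surface $S \subset \PP^{c+2}$ of degree $d$ with $N_S^*(k)$ Ulrich.

By Lemma \ref{ulrich}(ii) and Bogomolov's inequality, $\Delta(N_S^*) \ge 0$. Thus $a \le 1$ by Lemma \ref{disc}. Since $g \ge 0$, Lemma \ref{formulas}(iv) forces $d=1$ and $a=1$. Therefore $X$ is a linear space, and $k=1$ by the first assertion of Lemma \ref{disc}.
\end{proof}

\end{document}
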